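\documentclass[10pt, reqno]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Existence and Multiplicities of Kirchhoff Graphs}
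\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50 (primary); 05C21, 52C35 (secondary)}
\keywords{Kirchhoff Graph, Reaction Network, Balancing Condition, Periodic Arrangement, Circuit Imbalance}

\begin{document}

\begin{abstract}
Let $A$ be a rational matrix of nullity $g\geq 1$, and let $\kappa$ be the least common multiple of the nonzero entries of its circuits. We prove Fehribach's conjecture that $A$ has a Kirchhoff graph, by constructing one in which each column occurs as an edge $(g-1)!\,\kappa^g$ times. The multiplicity of a uniform Kirchhoff graph is always divisible by $\kappa$. We show that all positive multiples of $\kappa$ occur when the nullity is at most two, and that all sufficiently large multiples occur when the rank is two. As applications, we answer several questions of Wang and Fehribach, and we find that for matrices with bounded integer entries the smallest Kirchhoff graph has doubly exponential size in the worst case.
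\end{abstract}

\maketitle

\section{Introduction}

In \cite{FCD, F09} and later papers, networks of chemical reactions are studied by means of diagrams that obey Kirchhoff's two laws. The underlying notion makes sense for any rational matrix $A$. A \textbf{Kirchhoff graph} for $A$ is a finite connected graph whose edges are translates of the columns of $A$, whose cycles span the null space of $A$, and whose vertex cuts lie in the row space of $A$. (Precise definitions appear in \S\ref{Sec: Balanced}.) A connected directed graph is a Kirchhoff graph for its own incidence matrix. For a general matrix each column has to be used many times, and it is not clear that the process of adding edges to correct the vertex cuts can ever stop. Fehribach conjectured that every rational matrix nevertheless has a Kirchhoff graph \cite{F15}, so that every reaction network has a circuit diagram. In this paper we prove the conjecture and study how many edges are needed.

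Fehribach and McDonald gave a construction for matrices of rank two and nullity two \cite{FM}. Reese, Fehribach, Paffenroth and Servatius treated an analogue over finite fields \cite{RFPS18}. They also showed that, under a natural connectivity hypothesis, all columns occur equally often in a Kirchhoff graph \cite{RFPS19}; the common number is called the {\em multiplicity}. Wang and Fehribach developed an exhaustive search up to a given multiplicity \cite{WF}. To our knowledge the general conjecture has remained open.\footnote{The subject is surveyed in the recent monograph \cite{F26}, whose text we have not been able to consult.}

The first part of the paper, sections 2--3, contains the proof. We project each edge orthogonally onto the null space, which turns the condition on vertex cuts into an equilibrium of forces. The projected edges are the normal vectors of a periodic hyperplane arrangement in the null space, and the facet normals of a polytope are in equilibrium when they are weighted by area. Hence the adjacency graph of the chambers, taken modulo translations and suitably subdivided, is a Kirchhoff graph.

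The size of this graph is governed by the least common multiple $\kappa$ of the nonzero entries of the circuits of $A$. Every multiplicity is divisible by $\kappa$, and our construction achieves $(g-1)!\,\kappa^g$ in nullity $g\geq1$. Wang and Fehribach ask whether the least multiplicity $m^*$ can be predicted without constructing any graphs \cite[\S5]{WF}. We show that $m^*=\kappa$ whenever $g\leq 2$, in any rank. We do not obtain an exact formula in higher nullity, but our two bounds show that the worst case is doubly exponential in the number of columns. In \S\ref{Sec: Rank Two} we turn to matrices of rank two and arbitrary nullity, and prove that the multiplicities are the positive multiples of $\kappa$ with finitely many exceptions.

The final section concerns the other questions in \cite{WF}. The computations there suggested that every Kirchhoff graph is obtained by adding and subtracting graphs of multiplicity $m^*$, that every multiplicity is therefore divisible by $m^*$, and that in rank two the number of graphs of multiplicity $m^*$ is a power of~$2$. We give counterexamples to all three statements. We also extend the existence of infinitely many prime Kirchhoff graphs, proved in \cite{WF} for one matrix, to every matrix of positive nullity with pairwise independent columns.

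\section{Balanced Vector Graphs}
\label{Sec: Balanced}

This section fixes the definitions, gives several forms of the condition on vertex cuts, and derives an arithmetic restriction on the number of edges.

\subsection{Vector graphs}

Throughout, $A$ is a rational matrix with columns $a_1,\ldots,a_n$. We write $U\subset\RR^n$ for its null space, so that $U^\perp$ is its row space, and we set
\[
g=\dim U,\qquad L=U\cap\ZZ^n,\qquad \Lambda=\ZZ a_1+\cdots+\ZZ a_n\cong\ZZ^n/L.
\]

A \textbf{vector graph} is a finite directed multigraph with vertex set contained in $\Lambda$, in which every edge has a \textbf{type} $i\in\{1,\ldots,n\}$, and an edge of type $i$ runs from some point $v$ to $v+a_i$. The \textbf{cut} at $v$ is the vector $\lambda(v)\in\ZZ^n$ whose $i$th entry is the number of edges of type $i$ leaving $v$ minus the number entering $v$. The \textbf{cycle vector} of a cycle counts its edges of each type, with sign $+1$ or $-1$ according as they are crossed forward or backward. Every cycle vector lies in $L$.

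\begin{define}
A vector graph is \textbf{balanced} if $\lambda(v)\in U^\perp$ for all $v$. It is a \textbf{Kirchhoff graph} for $A$ if it is connected and balanced and its cycle vectors span $U$. It is \textbf{uniform} of \textbf{multiplicity} $m$ if it has exactly $m$ edges of each type.
\end{define}

Let $R=\ZZ[\Lambda]$ be the ring of Laurent polynomials with monomials $t^v$, $v\in\Lambda$, and write $f(1)$ for the sum of the coefficients of $f\in R$. We identify a vector graph with the tuple $(f_1,\ldots,f_n)\in R^n$ in which the coefficient of $t^v$ in $f_i$ is the number of edges of type $i$ leaving $v$. Then
\begin{equation}\label{Eq: Cut}
\sum_v\lambda_i(v)\,t^v=(1-t^{a_i})f_i .
\end{equation}
An arbitrary element of $R^n$ is a \textbf{signed graph}. Its cuts are defined by \eqref{Eq: Cut}, and it has $f_i(1)$ edges of type $i$. The terms balanced, uniform and multiplicity thus apply to signed graphs, and the balanced ones form an $R$-module.

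\subsection{The balancing condition}

Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$, and let $\pi:\RR^n\to U$ be the orthogonal projection. For $c\in\RR^n$, the \textbf{$c$-flow} on a graph sends $c_i$ units along every edge of type $i$.

\begin{lem}\label{Lem: Balance}
For a signed graph $(f_1,\ldots,f_n)$, the following are equivalent:
\begin{enumerate}
\item The graph is balanced.
\item $\sum_i\lambda_i(v)\,\pi(e_i)=0$ for every $v\in\Lambda$.
\item For every $c\in U$, the $c$-flow is a circulation.
\item There is a group homomorphism $\theta:\Lambda\to R$ with $\theta(a_i)=(1-t^{a_i})f_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\pi$ is $U^\perp$, and the net outflow of the $c$-flow at $v$ is $\langle c,\lambda(v)\rangle$. So (1), (2) and (3) are equivalent. By \eqref{Eq: Cut}, all cuts are orthogonal to $L$ exactly when the map $\ZZ^n\to R$, $e_i\mapsto(1-t^{a_i})f_i$, vanishes on $L$. As $L$ spans $U$, this shows that (1) is equivalent to (4).
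\end{proof}

\begin{lem}\label{Lem: Span}
Let $K$ be a balanced vector graph which is uniform of multiplicity $m>0$. Then its cycle vectors span $U$ and its cuts span $U^\perp$. After translating its connected components suitably, it becomes a Kirchhoff graph of multiplicity $m$.
\end{lem}

\begin{proof}
If $c$ is orthogonal to all cuts, then the $c$-flow is a circulation, hence a real linear combination of cycles. Counting edges by type shows that $mc$ is a linear combination of cycle vectors. In particular $c\in U$, so the cuts span $U^\perp$. The argument applies to every $c\in U$, so the cycle vectors span $U$. Finally, each component of $K$ is balanced, and we may translate the components so that they have a vertex in common.
\end{proof}

\begin{remark}
The conditions of Lemma~\ref{Lem: Balance} have appeared in several other settings.
\begin{enumerate}
\item When $U$ is the cycle space of a graph with unit edge lengths, (2) is the balancing condition for the tropical Abel-Jacobi map of Mikhalkin and Zharkov \cite{MZ}. We follow Baker and Faber \cite[Lem.~2.1, Thm.~4.1 and \S5]{BF} in representing the image of an edge by its orthogonal projection onto the cycle space.
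\item For regular matroids, chains satisfying (3) are essentially the ``solutions'' used by Engel, de Gaay Fortman and Schreieder in their work on the integral Hodge conjecture \cite{EGFS}. They show that a regular matroid of rank $g$ has a quadratic $\ZZ_{(\ell)}$-splitting, of some level, in a cographic matroid for each prime $\ell\geq g$. This is the closest precedent we know for the case $\kappa=1$ of Theorem~\ref{Thm: Existence}. We do not use their results.
\item The maps $\theta$ in (4) are integral analogues of Saito's logarithmic vector fields \cite{Saito} for the hypersurfaces $t^{a_i}=1$ in an algebraic torus.
\end{enumerate}
\end{remark}

\subsection{Circuits and multiplicities}

Let $\MM(A)$ be the set of positive multiplicities of uniform Kirchhoff graphs for $A$. It is closed under addition by Lemma~\ref{Lem: Span}. Once we know that it is nonempty, we denote its least element by $m^*(A)$ and its greatest common divisor by $\gamma(A)$. Allowing distinct vertices to occupy the same point of $\Lambda$ would not change $\MM(A)$, because merging two vertices adds their cuts.

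A \textbf{circuit} of $A$ is a nonzero vector of $L$ with minimal support and relatively prime entries. Let $\kappa=\kappa(A)$ be the least common multiple of the nonzero entries of all circuits, with $\kappa=1$ if $g=0$. This is the lcm-circuit imbalance of Ekbatani, Natura and V\'egh \cite{ENV}. A \textbf{basis} is a set $B$ of indices of a maximal independent family of columns, and $\Lambda_B\subset\Lambda$ is the subgroup of finite index that these columns generate.

\begin{lem}\label{Lem: Divisibility}
We have $\kappa\Lambda\subset\Lambda_B$ for every basis $B$. Moreover, every element of $\MM(A)$ is divisible by $\kappa$.
\end{lem}

\begin{proof}
For $i\notin B$, the vectors of $L$ supported in $B\cup\{i\}$ are the integer multiples of one circuit $w$. So $a_i$ has order $|w_i|$ in $\Lambda/\Lambda_B$, which gives the first claim.

Now take a uniform Kirchhoff graph of multiplicity $m$, a circuit $w$, and an index $i$ with $w_i\neq0$. Extend the rest of the support of $w$ to a basis $B$. Compose the map $\theta$ of Lemma~\ref{Lem: Balance} with $R\to\ZZ[\Lambda/\Lambda_B]$. The composite vanishes on $\Lambda_B$, and hence on $\Lambda$ because its target is torsion-free. The image of $f_i$ is therefore invariant under translation by $a_i$. All orbits of this translation have size $|w_i|$, so $w_i$ divides $f_i(1)=m$.
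\end{proof}

\section{The Chamber Graph}
\label{Sec: Chambers}

In this section we prove Fehribach's conjecture in the following form, and then deduce some consequences for the size of Kirchhoff graphs.

\begin{thm}\label{Thm: Existence}
Every rational matrix $A$ has a uniform Kirchhoff graph $K$ of multiplicity
\[
m=\begin{cases}\kappa&\text{if $g\leq2$,}\\ (g-1)!\,\kappa^{g}&\text{if $g\geq3$.}\end{cases}
\]
Moreover, for each $w\in L$ there is a closed walk in $K$ that crosses edges of type $i$ exactly $|w_i|$ times, always forward if $w_i>0$ and always backward if $w_i<0$.
\end{thm}

If $g=0$, a star with one edge of each type will do. We assume from now on that $g\geq1$. The proof requires two lemmas about a hyperplane arrangement in $U$.

\subsection{Chambers and walls}

Divide the indices $i$ with $\pi(e_i)\neq0$ into \textbf{classes}, putting two indices in the same class when the vectors $\pi(e_i)$ are parallel. Note that $\langle\pi(e_i),u\rangle=u_i$ for $u\in U$. For each class $S$ we may therefore choose a vector $\nu_S\in U$ such that the linear form $\beta_S=\langle\nu_S,\cdot\rangle$ maps $L$ onto $\ZZ$ and
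\begin{equation}\label{Eq: Normals}
\pi(e_i)=k_i\,\nu_S,\qquad u_i=k_i\,\beta_S(u)\qquad(i\in S,\ u\in U)
\end{equation}
for nonzero integers $k_i$. Each $i\in S$ is in the support of some circuit, so $k_i$ divides $\kappa$.

The hyperplanes $\{\beta_S=j\}$, for $S$ a class and $j\in\ZZ$, are pairwise distinct and form a locally finite, $L$-invariant arrangement in $U$. Since the $\nu_S$ span $U$, they cut $U$ into convex polytopes, which we call \textbf{chambers}. A facet $F$ of a chamber is a \textbf{wall}. It lies in exactly one hyperplane of the arrangement, whose class we denote by $S(F)$. It is a facet of exactly two chambers $F^-$ and $F^+$, labeled so that $\beta_{S(F)}$ is larger on $F^+$. The group $L$ acts freely on chambers and on walls, with finitely many orbits.

For a wall of class $S$, let $\vol(F)$ be its $(g-1)$-dimensional volume, normalized so that the lattice $L_S=L\cap\ker\beta_S$ has covolume $1$. When $g=1$ a wall is a point and has volume $1$.

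\begin{lem}\label{Lem: Walls}
\begin{enumerate}
\item For each class $S$, the volumes of the $L$-orbits of walls of class $S$ add up to $1$.
\item For each chamber $P$,
\[
\sum_{F:\,F^-=P}\vol(F)\,\nu_{S(F)}-\sum_{F:\,F^+=P}\vol(F)\,\nu_{S(F)}=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
As $\beta_S(L)=\ZZ$, the group $L$ permutes the hyperplanes of class $S$ transitively, with stabilizer $L_S$. The orbits of walls of class $S$ thus tile the torus $\ker\beta_S/L_S$, which proves (1).

Consecutive hyperplanes of class $S$ are at distance $1/\|\nu_S\|$. So if $V$ is the Euclidean covolume of $L$, then $L_S$ has Euclidean covolume $V\|\nu_S\|$. It follows that $V$ times the left side of (2) is the sum of the outer unit normals of the facets of $P$, weighted by their Euclidean areas. This sum is zero by Minkowski's relation, that is, by the divergence theorem for constant vector fields.
\end{proof}

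\begin{lem}\label{Lem: Integrality}
Let $m$ be as in Theorem~\ref{Thm: Existence}. For every wall $F$ and every $i\in S(F)$, the number $m\vol(F)/|k_i|$ is a positive integer.
\end{lem}

\begin{proof}
Put $S=S(F)$ and translate $F$ into $\ker\beta_S$ by an element of $L$. For $g=1$ the claim is that $k_i$ divides $\kappa$, which we have seen.

Suppose $g=2$. For each class $T$, a generator $w^T$ of $L_T$ is a circuit. An endpoint of $F$ has the form $\tau w^S$, where $\tau\beta_T(w^S)\in\ZZ$ for some $T\neq S$. Now $|\beta_T(w^S)|=|\beta_S(w^T)|$, since both are equal to $|\det(\beta_S,\beta_T)|$ computed in a basis of $L$. Hence $|k_i\beta_T(w^S)|=|w^T_i|$, which is nonzero and divides $\kappa$. So $\kappa\tau/k_i\in\ZZ$ at both endpoints, and $\vol(F)$ is the difference of the two values of $\tau$.

Suppose $g\geq3$, and let $u$ be a vertex of $F$. It lies on $g$ independent hyperplanes. By \eqref{Eq: Normals}, there are indices $i_1,\ldots,i_g$ such that the corresponding coordinates form a basis of $U^*$ and take integer values at $u$. Let $c^1,\ldots,c^g$ be the dual basis of $U$. A vector of $U$ whose support is contained in that of $c^j$ vanishes at $i_l$ for all $l\neq j$, so it is proportional to $c^j$. Thus $c^j=w/w_{i_j}$ for a circuit $w$, and $\kappa c^j\in L$. We conclude that $\kappa u\in L_S$. Triangulating the lattice polytope $\kappa F$ shows that $(g-1)!\,\kappa^{g-1}\vol(F)\in\ZZ$, and the remaining factor $\kappa$ of $m$ is divisible by $k_i$.
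\end{proof}

\subsection{Construction of the graph}

\begin{proof}[Proof of Theorem~\ref{Thm: Existence}]
For each class put $b_S=\sum_{i\in S}k_ia_i$. To a chamber $P$ with interior point $u$ we attach the point
\[
v(P)=\sum_S\lfloor\beta_S(u)\rfloor\,b_S\in\Lambda .
\]
For $w\in L$, equation \eqref{Eq: Normals} gives $v(P+w)-v(P)=\sum_iw_ia_i=0$. So $v(P)$ depends only on the orbit of $P$. Also $v(F^+)-v(F^-)=b_{S(F)}$ for every wall $F$.

For each orbit of walls, with representative $F$, choose a walk $W_F$ in $\Lambda$ from $v(F^-)$ to $v(F^+)$ which consists of $|k_i|$ steps $\sgn(k_i)a_i$ for each $i\in S(F)$, in any order. Along each step belonging to $i$, place $m\vol(F)/|k_i|$ parallel edges of type $i$, as Lemma~\ref{Lem: Integrality} permits. These edges point against the walk if $k_i<0$. Let $K$ be the sum of the resulting graphs over all orbits of walls. For each $i$ with $\pi(e_i)=0$, add to $K$ a further $m$ edges of type $i$ leaving one of its vertices. By Lemma~\ref{Lem: Walls}(1), $K$ is uniform of multiplicity $m$.

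We verify condition (2) of Lemma~\ref{Lem: Balance}. The edges with $\pi(e_i)=0$ contribute nothing. The edges along one step of $W_F$ contribute
\[
\sgn(k_i)\,\frac{m\vol(F)}{|k_i|}\,\pi(e_i)=m\vol(F)\,\nu_{S(F)}
\]
at the beginning of the step, and the opposite vector at its end. This vector is the same for all steps of $W_F$. The contributions therefore telescope, leaving $m\vol(F)\nu_{S(F)}$ at $v(F^-)$ and its negative at $v(F^+)$. Now group these terms according to the orbit of the chamber $F^\pm$. Since $L$ acts freely on chambers, the terms belonging to the orbit of $P$ correspond bijectively to the facets of $P$. They all sit at the point $v(P)$, and their sum is zero by Lemma~\ref{Lem: Walls}(2). Hence $K$ is balanced.

A generic segment in $U$ passes from chamber to chamber through the interiors of walls. Following $W_F$ forward or backward at each crossing produces a walk in $K$. Any two chambers are joined by such a segment, so $K$ is connected, and it is a Kirchhoff graph by Lemma~\ref{Lem: Span}. Finally, let $w\in L$ and take the segment from a generic point $u$ to $u+w$. It crosses $|\beta_S(w)|$ walls of class $S$, all in the direction given by the sign of $\beta_S(w)$. The associated walk is closed, and since $w_i=k_i\beta_S(w)$ it has the property stated in the theorem.
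\end{proof}

\begin{remark}
If all $k_i=\pm1$, the chambers are sections of unit cubes in $\RR^n$. Lemma~\ref{Lem: Walls}(2) is then a form of the classical identity which writes a directional derivative of a box spline as a difference of two box splines of lower order \cite[Ch.~I]{BHR}.
\end{remark}

\begin{example}\label{Example: Square}
Let $A=\left[\begin{smallmatrix}2&0&1&1\\0&2&1&-1\end{smallmatrix}\right]$, so that $L=\{(r,s,-r-s,s-r):r,s\in\ZZ\}$. Modulo $L$, the chambers are the four triangles into which the diagonals cut a unit square. The walls are two sides of volume $1$ and four half-diagonals of volume $1/2$. Here $\kappa=2$, and $K$ is a square with sides of types $3$ and $4$ and doubled diagonals of types $1$ and $2$.
\end{example}

\subsection{The size of a Kirchhoff graph}

Together with Lemma~\ref{Lem: Divisibility}, the theorem determines all multiplicities in small nullity.

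\begin{cor}\label{Cor: Nullity Two}
If $g\leq2$, then $\MM(A)=\{\kappa,2\kappa,3\kappa,\ldots\}$. In particular $m^*(A)=\kappa$.
\end{cor}

For the matrix of Example~\ref{Example: Square} and the matrices $\left[\begin{smallmatrix}2&0&1&1\\0&2&3&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0&2&1\\0&1&1&2\end{smallmatrix}\right]$, the corollary gives $m^*=2,6,6$. These are the values found by computer in \cite{WF}.

The next consequence lets us ignore positivity when we only care about large multiplicities.

\begin{cor}\label{Cor: Signed}
The set $\MM(A)$ contains all sufficiently large multiples of $\gamma(A)$, and $\gamma(A)$ divides the multiplicity of every uniform balanced signed graph.
\end{cor}

\begin{proof}
The first statement holds for any nonempty set of positive integers that is closed under addition. Let $f$ be a uniform balanced signed graph, and let $K$ be as in Theorem~\ref{Thm: Existence}. Since $K$ has edges of every type, there is a nonzero $h\in R$ with nonnegative coefficients such that $f+hK$ has nonnegative coefficients and positive multiplicity. By Lemma~\ref{Lem: Span}, the multiplicities of $hK$ and $f+hK$ both belong to $\MM(A)$.
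\end{proof}

\begin{cor}
Let $\mu(n)$ be the maximum of $m^*(A)$ over integer matrices with $n$ columns and entries of absolute value at most $2$. Then
\[
2^{n/2-O(1)}\leq\log\mu(n)\leq2^{n+o(n)}\qquad(n\to\infty).
\]
\end{cor}

\begin{proof}
There are at most $2^n$ circuits up to sign, and their entries are at most $(2\sqrt n)^n$ in absolute value by Cramer's rule and Hadamard's inequality. So $\log\kappa\leq2^{n+o(n)}$, and the upper bound follows from Theorem~\ref{Thm: Existence}.

For the lower bound we may take $n=2r+1$, adding a zero column when $n$ is even. Let $z_0,\ldots,z_r$ be the standard basis of $\ZZ^{r+1}$. Take as columns $z_0$, $z_r$, $z_1-z_0$, and $z_j-2z_{j-1}-\epsilon z_0$ for $2\leq j\leq r$ and $\epsilon\in\{0,1\}$. If an integer $N\in[2^{r-1},2^r)$ has binary digits $1,\epsilon_2,\ldots,\epsilon_r$, then
\[
z_r=Nz_0+2^{r-1}(z_1-z_0)+\sum_{j=2}^r2^{r-j}(z_j-2z_{j-1}-\epsilon_jz_0).
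\]
The columns on the right are independent, so this relation is a circuit and $N$ divides $\kappa$. Therefore $\operatorname{lcm}(1,\ldots,2^r-1)$ divides $m^*(A)$. By Chebyshev's estimate, the logarithm of this number is at least a positive constant times $2^r$.
\end{proof}

\section{Matrices of Rank Two}
\label{Sec: Rank Two}

When the nullity is large, Theorem~\ref{Thm: Existence} and Lemma~\ref{Lem: Divisibility} are far apart. We now show that for vectors in a plane, divisibility by $\kappa$ is the only restriction on large multiplicities.

\begin{thm}\label{Thm: Rank Two}
If $A$ has rank two, then $\gamma(A)=\kappa(A)$. Thus $\MM(A)$ consists of all but finitely many of the positive multiples of $\kappa$.
\end{thm}

Fix a prime $p$, and let $M\geq1$ be the largest power of $p$ dividing $\kappa$. By Lemma~\ref{Lem: Divisibility} and Corollary~\ref{Cor: Signed}, it is enough to find a uniform balanced signed graph whose multiplicity is $M$ times an integer prime to $p$. We will construct the corresponding map $\theta$ modulo $p$, and lift it by comparing dimensions in characteristic $0$ and characteristic $p$.

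Let $\OO$ be the localization of $R$ at the maximal ideal $\{f:p\mid f(1)\}$. Then $\Ob=\OO/p\OO$ is a regular local ring of dimension two, with maximal ideal $\mm$. If $q$ is the $p$-part of a nonzero integer $k$, then $1-t^{ka}$ and $1-t^{qa}$ generate the same ideal of $\OO$. Whenever a basis of $\Lambda\cong\ZZ^2$ has been chosen, we write $x=t^{(1,0)}$ and $y=t^{(0,1)}$. The ideal
\[
\qq=(1-t^{Ma}:a\in\Lambda)=\big((1-x)^M,(1-y)^M\big)\subset\Ob
\]
has colength $M^2$, and $a\mapsto1-t^{Ma}$ is additive modulo $\qq^2$.

\subsection{Full systems}

Let $Z$ be the set of characters $\zeta:\Lambda\to\CC^\times$ of exact order $pM$. A \textbf{full system} is a finite family of pairwise nonparallel primitive vectors $\alpha_j\in\Lambda$, together with positive divisors $q_j$ of $M$, such that each element of $Z$ lies in exactly one of the groups
\[
H_j=\{\zeta:\zeta(q_j\alpha_j)=1\}.
\]
We write $h_j=1-t^{q_j\alpha_j}$. If $\sigma$ is one of the $p+1$ lines of $\Lambda/p\Lambda$, then $j\in\sigma$ means that $\alpha_j$ reduces into $\sigma$.

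\begin{lem}\label{Lem: Full}
There is a full system such that every nonzero column of $A$ has the form $k\alpha_j$, with the $p$-part of $k$ dividing $q_j$. In any full system, $\sum_{j\in\sigma}q_j=M$ for each line $\sigma$.
\end{lem}

\begin{proof}
For each direction spanned by a column, choose a primitive vector $\alpha_j$, and let $q_j$ be the largest $p$-part of $k$ among the nonzero columns $k\alpha_j$. Any such column belongs to a basis $B$, and $\kappa\alpha_j\in\Lambda_B$ forces $k\mid\kappa$. So $q_j\mid M$. A character in two of the $H_j$ is trivial on some $\Lambda_B$, so its order divides $\kappa$ and it is not in $Z$.

Suppose $\zeta\in Z$ lies in no $H_j$. Since $\Lambda/\ker\zeta$ is cyclic, $\ker\zeta$ contains a primitive vector $\alpha$, which cannot be parallel to any $\alpha_j$. The elements of $Z$ that are trivial on $\alpha$ are the generators of $\langle\zeta\rangle$, and none of them lies in any $H_j$. Adjoin $\alpha$ with $q=1$, and repeat until $Z$ is covered.

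If $\zeta\in Z\cap H_j$, then $\zeta^M$ has order $p$ and is trivial on $\alpha_j$. So $j\in\sigma$ exactly when $\zeta^M$ is trivial on $\sigma$. There are $(p-1)M^2$ elements $\zeta\in Z$ with this property, and $\#(Z\cap H_j)=(p-1)Mq_j$. The second claim follows.
\end{proof}

We will use the following computation in both characteristics.

\begin{lem}\label{Lem: Linear}
Let $k$ be a field, let $V$ be the space of linear forms in $k[X,Y]$, and let $\ell_1,\ldots,\ell_N\in V$ be nonzero and pairwise nonproportional, with $N\geq1$. The cokernel of
\[
\Hom_k(V,k[X,Y])\longrightarrow\bigoplus_jk[X,Y]/(\ell_j),\qquad\theta\mapsto(\theta(\ell_j))_j,
\]
has dimension $(N-1)(N-2)/2$.
\end{lem}

\begin{proof}
If $\ell=aX+bY$, then $\theta(\ell)$ and $X\theta(Y)-Y\theta(X)$ have the same value at $(b,-a)$. In degree $e$, the map is therefore a surjection onto the forms of degree $e+1$ followed by evaluation at $N$ distinct points of the projective line. Its cokernel has dimension $\max(0,N-e-2)$. Now sum over $e\geq0$.
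\end{proof}

\begin{lem}\label{Lem: Lift}
For any full system there is a homomorphism $\theta:\Lambda\to\OO$ such that $\theta(\alpha_j)\in h_j\OO$ for all $j$, and such that the values of $\theta$ generate $\qq$ modulo $p$.
\end{lem}

\begin{proof}
Let $C$ be the cokernel of
\[
\varphi:\Hom(\Lambda,\OO)\longrightarrow\bigoplus_j\OO/(h_j),\qquad\theta\mapsto(\theta(\alpha_j))_j .
\]
For $j\neq l$, the ring $\OO/(h_j,h_l)$ is the group ring over $\ZZ_{(p)}$ of the $p$-part of $\Lambda/\langle q_j\alpha_j,q_l\alpha_l\rangle$. Denote its rank by $\delta_{jl}$. The $j$th generator of $C$ is killed by $h_j$, and also by $\prod_{l\neq j}h_l$ because $\alpha_j$ is primitive. Hence $C$ is finitely generated over $\ZZ_{(p)}$.

Let $\delta$ be the sum of the $\delta_{jl}$ over the pairs $j<l$ that belong to a common line $\sigma$. For the other pairs $\delta_{jl}=q_jq_l$, so Lemma~\ref{Lem: Full} gives $\sum_{j<l}\delta_{jl}=\delta+\binom{p+1}2M^2$.

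\smallskip
\emph{Step 1: The rank of $C$.} Let $T$ be the group of the $M^2$ characters of order dividing $M$. For $\zeta\in T$, let $N_\zeta$ be the number of groups $H_j$ containing $\zeta$. We have $N_\zeta\geq1$, since $\zeta$ is a power of an element of $Z$. A character of $p$-power order in $H_j\cap H_l$ lies in $T$, since none of its powers lies in $Z$. Therefore
\[
\sum_{\zeta\in T}\binom{N_\zeta}2=\sum_{j<l}\delta_{jl},\qquad\sum_{\zeta\in T}N_\zeta=\sum_jq_jM=(p+1)M^2 .
\]
The substitution $x=\zeta(1,0)e^X$, $y=\zeta(0,1)e^Y$ identifies the completion of $\OO\otimes\CC$ at $\zeta$ with $\CC[[X,Y]]$. There $h_j$ is a unit if $\zeta\notin H_j$, and otherwise it is a unit times the linear form with coefficient vector $\alpha_j$. By Lemma~\ref{Lem: Linear}, the summand of $C\otimes\CC$ supported at $\zeta$ has dimension $\binom{N_\zeta}2-N_\zeta+1$. Summing over $T$ yields
\begin{equation}\label{Eq: Rank}
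\rk C\geq\delta+\tbinom p2M^2 .
\end{equation}

\smallskip
\emph{Step 2: The products $Q_\sigma=\prod_{j\in\sigma}h_j$.} Let $\alpha_\sigma$ be one of the $\alpha_j$ with $j\in\sigma$. We claim that in $\Ob$, for some unit $u$,
\begin{equation}\label{Eq: Product}
Q_\sigma\equiv u\,(1-t^{M\alpha_\sigma})\quad
\begin{cases}\bmod\ \qq^2&\text{if $p$ is odd,}\\ \bmod\ \mm\qq&\text{if $p=2$.}\end{cases}
\end{equation}
Choose a basis with $\alpha_\sigma=(1,0)$. Let $\eta$ be a primitive $pM$th root of unity, with minimal polynomial $\Phi$. For each $M$th root of unity $\xi$, the character $(x,y)\mapsto(\xi,\eta)$ is in $Z$ and its $M$th power is trivial on $\sigma$, so it lies in some $H_j$ with $j\in\sigma$. Hence $1-x^M$ divides $Q_\sigma(x,\eta)$ in $\ZZ[\eta][x^{\pm1}]$, and
\[
Q_\sigma=u\,(1-x^M)+w\,\Phi(y)\qquad\text{with $u,w\in R$.}
\]
Reduce modulo $p$, where $\Phi(y)=(y-1)^{(p-1)M}$. The polynomial $Q_\sigma(x,1)$ vanishes at $x=1$ to order exactly $\sum_{j\in\sigma}q_j=M$, so $u$ is a unit of $\Ob$. This proves \eqref{Eq: Product} for odd $p$. If $p=2$, then $Q_\sigma(1,y)$ vanishes at $y=1$ to order at least $2M$, because the second coordinates of the $\alpha_j$ with $j\in\sigma$ are even. So $w\in\mm$, as required.

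\smallskip
\emph{Step 3: The dimension of $C/pC$.} Put $E=\Hom(\Lambda,\Ob)$ and $G=\bigoplus_\sigma\Ob/(Q_\sigma)$, and define $\psi:E\to G$ by $\theta\mapsto(\theta(\alpha_\sigma))_\sigma$. For $j\in\sigma$, the vector $\alpha_j$ is a nonzero multiple of $\alpha_\sigma$ modulo $p$. Up to rescaling the summands, the reduction of $\varphi$ is thus $\psi$ followed by the natural map $G\to\bigoplus_j\Ob/(h_j)$. The latter map is injective and its cokernel has dimension $\delta$. This follows by induction from the exact sequence
\[
0\to\Ob/(ff')\to\Ob/(f)\oplus\Ob/(f')\to\Ob/(f,f')\to0
\]
for coprime $f,f'$, together with the additivity of intersection numbers. So
\begin{equation}\label{Eq: Mod p}
\dim C/pC=\delta+\dim\coker\psi .
\end{equation}

If $p=2$, there are three products $Q_1,Q_2,Q_3$, and any two of them generate $\qq$ by \eqref{Eq: Product} and Nakayama's lemma. The three vectors $\alpha_\sigma$ add up to zero modulo $2$, so $\coker\psi\cong\Ob/(Q_1,Q_2,Q_3)$ has dimension $M^2$.

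If $p$ is odd, give $E$ and $G$ their $\qq$-adic filtrations. Since $\qq$ is generated by a regular sequence, $\gr\Ob=(\Ob/\qq)[X,Y]$, where $X$ and $Y$ are the classes of $1-x^M$ and $1-y^M$. By \eqref{Eq: Product}, the initial form of $Q_\sigma$ is a unit times the linear form $\ell_\sigma\in\FF_p[X,Y]$ with coefficient vector $\alpha_\sigma$. This is not a zero divisor, so $\gr(\Ob/(Q_\sigma))=\gr\Ob/(\ell_\sigma)$. Thus $\gr\psi$ is obtained from the map of Lemma~\ref{Lem: Linear}, with $k=\FF_p$ and $N=p+1$, by tensoring with $\Ob/\qq$. We get
\begin{equation}\label{Eq: Graded}
\dim\coker\psi\leq\dim\coker(\gr\psi)=\tbinom p2M^2 .
\end{equation}

In both cases, \eqref{Eq: Rank} and \eqref{Eq: Mod p} give $\dim C/pC\leq\rk C$. Hence $C$ has no $p$-torsion, and for odd $p$ equality holds in \eqref{Eq: Graded}.

\smallskip
\emph{Step 4: Construction of $\theta$.} We first find $\bar\theta\in\ker\psi$ whose values generate $\qq$. If $p=2$, we can write $Q_3=u_1Q_1+u_2Q_2$ with units $u_1,u_2$, and we let $\bar\theta$ send the three vectors $\alpha_\sigma$ to $u_1Q_1$, $u_2Q_2$ and $Q_3$.

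If $p$ is odd, equality in \eqref{Eq: Graded} says that the initial form of every element of $\psi(E)$ lies in the image of $\gr\psi$. By successive approximation,
\[
\psi(E)\cap\qq^2G\subset\bigcap_{e\geq2}\big(\psi(\qq^2E)+\qq^eG\big)=\psi(\qq^2E),
\]
the last equality being Krull's intersection theorem. Define $\theta_0\in E$ by $\theta_0(1,0)=1-x^M$ and $\theta_0(0,1)=1-y^M$. Then $\psi(\theta_0)\in\qq^2G$ by \eqref{Eq: Product}. Subtracting a suitable element of $\qq^2E$ from $\theta_0$ gives $\bar\theta\in\ker\psi$, and its values generate $\qq$ by Nakayama's lemma.

Lift $\bar\theta$ to $\theta_1\in\Hom(\Lambda,\OO)$, so that $\varphi(\theta_1)=pz$ for some $z$. Since $C$ has no $p$-torsion, $z=\varphi(\theta_2)$ for some $\theta_2$. Then $\theta=\theta_1-p\theta_2$ has the required properties.
\end{proof}

\subsection{Computation of the multiplicity}

\begin{proof}[Proof of Theorem~\ref{Thm: Rank Two}]
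Take the full system of Lemma~\ref{Lem: Full} and the map $\theta$ of Lemma~\ref{Lem: Lift}. Then $\theta(a_i)\in(1-t^{a_i})\OO$ for all $i$. After clearing denominators, we may assume that $\theta$ takes values in $R$, that $\theta(\alpha_j)\in h_jR$, and that $\theta(a_i)=(1-t^{a_i})f_i$ with $f_i\in R$. The signed graph $(f_i)$ is balanced by Lemma~\ref{Lem: Balance}.

Let $I=\{f\in R:f(1)=0\}$, and identify $I/I^2$ with $\Lambda$ by $1-t^a\mapsto a$. The map $\theta$ takes values in $I$, so it induces an endomorphism of $\Lambda$. Every $\alpha_j$ is an eigenvector. There are at least $p+1\geq3$ of these, so the endomorphism is multiplication by an integer $m$. It follows that $f_i(1)=m$ whenever $a_i\neq0$. For a zero column we are free to take $f_i=m$. Our signed graph is now uniform of multiplicity $m$.

Choose $j$ with $q_j$ minimal, and a basis with $\alpha_j=(1,0)$. Let $\xi$ and $\eta$ be roots of unity of orders $pq_j$ and $pM$. The character $(\xi,\eta)$ lies in $Z$ but not in $H_j$, so it lies in some $H_l$ with $l\neq j$. Write $q_l\alpha_l=(c,d)$. Then $d\neq0$ and $q_j\mid c$, so that $1=(\xi^c\eta^d)^p=\eta^{pd}$ and $M\mid d$.

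Now set $x=1$. This kills $\theta(1,0)\in h_jR$, so the relation $\theta(c,d)\in h_lR$ shows that $d\,\theta(0,1)|_{x=1}$ is divisible by $1-y^M$. As $\ZZ[y^{\pm1}]/(1-y^M)$ is torsion-free,
\[
\theta(0,1)|_{x=1}=w(y)\,(1-y^M)\qquad\text{for some $w\in\ZZ[y^{\pm1}]$.}
\]
Reducing modulo $(1-y)^2$ gives $m=Mw(1)$. Since the values of $\theta$ generate $\qq$ modulo $p$, the element $w(y)(1-y)^M$ generates the same ideal of $\Ob/(1-x)$ as $(1-y)^M$. Hence $p\nmid w(1)$, which is what we had to show.
\end{proof}

\section{Minimal and Prime Kirchhoff Graphs}

Following Wang and Fehribach \cite{WF}, a Kirchhoff graph obtained by adding and subtracting translates of given ones is called a \textbf{tiling} of them. A Kirchhoff graph is \textbf{prime} if it is not the sum of two nonempty Kirchhoff graphs. We close by applying our results to the questions raised in \cite[\S\S3--5]{WF}.

\subsection{Graphs of least multiplicity}

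The first theorem shows that Corollary~\ref{Cor: Nullity Two} fails in nullity three, and that the exceptions allowed by Theorem~\ref{Thm: Rank Two} do occur.

\begin{thm}
Let
\[
A=\begin{bmatrix}6&0&1&2&3\\0&1&1&1&1\end{bmatrix}.
\]
Then $\MM(A)$ contains all sufficiently large multiples of $6$, but it does not contain $6$. Consequently $A$ has a Kirchhoff graph whose multiplicity is not divisible by $m^*(A)$, and this graph is not a tiling of graphs of multiplicity $m^*(A)$.
\end{thm}

\begin{proof}
Up to signs and order, the nonzero entries of a circuit are $(1,6,6)$, $(1,3,3)$, $(1,2,2)$, $(1,1,2)$ or $(1,2,3)$. So $\kappa=6$, and the first claim follows from Theorem~\ref{Thm: Rank Two}.

Suppose $(f_1,\ldots,f_5)$ is a Kirchhoff graph of multiplicity $6$, with associated map $\theta$ on $\Lambda=\ZZ^2$. Write
\[
\theta(1,0)=\sum P(r,s)\,x^ry^s,\qquad\theta(0,1)=\sum Q(r,s)\,x^ry^s .
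\]
The equation $6\,\theta(1,0)=(1-x^6)f_1$ shows that all coefficients of $f_1$ are divisible by $6$. They are nonnegative with sum $6$, so after a translation $f_1=6$. In particular $P(r,s)=0$ for $s\neq0$.

For $0\leq k\leq3$, the polynomial $\theta(k,1)$ is divisible by $1-x^ky$, and the function $(r-ks)^3$ is invariant under translation by $(k,1)$. Hence
\[
\sum_{r,s}\big(kP(r,s)+Q(r,s)\big)(r-ks)^3=0 .
\]
Multiply by $(-1)^k\binom3k$ and add. The coefficient of $P(r,0)$ is $0$ and the coefficient of $Q(r,s)$ is $6s^3$, so $\sum Q(r,s)s^3=0$. On the other hand $\theta(0,1)=(1-y)f_2$, so this sum has one term $s^3-(s+1)^3<0$ for each edge of type $2$. This is a contradiction.

Thus $m^*(A)>6$, and $m^*(A)$ cannot divide two consecutive multiples of $6$. The last claim holds because multiplicity is additive.
\end{proof}

\begin{example}
We show that in rank two the number of Kirchhoff graphs of multiplicity $m^*$, up to translation, need not be a power of $2$. Take the columns $a=(1,0)$, $b=(0,1)$ and $c=(-3,-1)$. The circuits are $\pm(3,1,1)$, so $m^*=3$ by Corollary~\ref{Cor: Nullity Two}.

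A graph of multiplicity $3$ is balanced exactly when its $(3,1,1)$-flow is a circulation. Decompose this circulation into simple directed cycles. Each has cycle vector $k(3,1,1)$ for some $k\geq1$, and so uses $3k$ edges of type $a$ with distinct tails. Therefore $k=1$, there are three cycles, and each of them uses all three edges of type $a$. The possible cyclic words are
\[
aaabc,\qquad aaacb,\qquad aabac,\qquad aacab .
\]
Up to translation, the tails of the edges of type $a$ form the set $\{0,a,2a\}$ for the first two words, $\{0,a,2a+b\}$ for the third, and $\{0,a,2a+c\}$ for the fourth. No two of these three sets are translates. The first two words can be mixed in four proportions, while the third and fourth give one graph each. So there are exactly six Kirchhoff graphs of multiplicity $3$.
\end{example}

\subsection{Subdivision and prime graphs}

\begin{thm}
Suppose that $g\geq1$ and that the columns of $A$ are nonzero and pairwise nonparallel. Then $A$ has prime Kirchhoff graphs with arbitrarily many edges.
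\end{thm}

\begin{proof}
Let $K$ be the graph of Theorem~\ref{Thm: Existence}. Dilate it by a positive integer $k$ and subdivide each edge into $k$ edges of the same type. The resulting graph $K_k$ is connected and uniform. Its cut at $kv$ equals the cut of $K$ at $v$, and its other cuts vanish. So $K_k$ is a Kirchhoff graph by Lemma~\ref{Lem: Span}. By induction on the number of edges it is a sum of prime Kirchhoff graphs, and since $g\geq1$ each summand contains a cycle with nonzero cycle vector.

Let $|K|\subset\Lambda\otimes\RR$ be the union of the edges of $K$, viewed as segments. This is a finite one-dimensional complex, so there is an $\epsilon>0$ such that every closed path in $|K|$ of length less than $\epsilon$ is null-homotopic. A cycle of $K_k$ with $N$ edges, scaled by $1/k$, is a closed path in $|K|$ of length at most $N\max_i\|a_i\|/k$. If this is less than $\epsilon$, then the path crosses each edge of the complex equally often in both directions. The type of an edge is determined by its direction, so the cycle vector is zero. Every prime summand of $K_k$ therefore has at least $k\epsilon/\max_i\|a_i\|$ edges, and we may take $k$ as large as we like.
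\end{proof}

\end{document}
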